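# Redundant frames of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza, Christensen and Kalton characterized the frame sequences of translates along a set $\Lambda\subset\mathbb Z$, and deduced that such a sequence is a Riesz basis for its span when $\Lambda\subset\mathbb N$. We determine how much decay of the generator gives the same conclusion with no restriction on $\Lambda$. If $\int_{|x|\ge R}|\phi|^2=o(R^{-d})$, then every frame sequence of translates of $\phi\in L^2(\mathbb R^d)$, along any $\Lambda\subset\mathbb R^d$, is exact. Less decay suffices for sparse sets. The result is sharp in every dimension: we construct a frame sequence which is not exact and has $\phi(x)=O(|x|^{-d})$. Hence the dimension-free theorem of Hardin, Northington and Powell for lattices does not extend to general sets. Their exponent does govern the density of the redundancy.

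## 1. Preliminaries

Let $0\ne\phi\in L^2(\mathbb R^d)$, let $\Lambda\subset\mathbb R^d$ be countable, and put $\tau_\lambda\phi=\phi(\cdot-\lambda)$. The family $(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is a *frame sequence* with bounds $A,B>0$ if
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,\tau_\lambda\phi\rangle|^2\le B\|f\|^2$$
for every $f$ in its closed span. It is *exact* if it is a Riesz basis for that span.

Let $(e_\lambda)$ be the unit vectors of $\ell^2(\Lambda)$ and define $Te_\lambda=\tau_\lambda\phi$. When $T$ is bounded, we write $K=\ker T$ and $G=T^*T$. We let $P$ be the orthogonal projection onto $K$, and $Q=I-P$. The family is a frame sequence with bounds $A,B$ precisely when $T$ is bounded and
$$A\|Qc\|^2\le\|Tc\|^2\le B\|Qc\|^2,\qquad c\in\ell^2(\Lambda).\tag{1.1}$$
It is then exact if and only if $K=\{0\}$.

We measure the size of $\Lambda$ and the decay of $\phi$ by
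$$D(R)=\sup_{a\in\mathbb R^d}\#\{\lambda\in\Lambda:|\lambda-a|\le R\},\qquad \varepsilon(R)=\int_{|x|\ge R}|\phi(x)|^2dx .$$
A covering argument gives $D(2R)\le C_dD(R)$. Suppose $T$ is bounded. Since $\operatorname{Re}\langle\tau_a\phi,\phi\rangle\ge\frac12\|\phi\|^2$ for small $a$, small balls contain boundedly many points of $\Lambda$. Thus $D(R)\le CR^d$ for $R\ge1$.

Put $\hat\phi(\xi)=(2\pi)^{-d/2}\int\phi(x)e^{-ix\cdot\xi}dx$ and $\hat c(\xi)=\sum c_\lambda e^{-i\lambda\cdot\xi}$. When $D(1)<\infty$, the map $c\mapsto\hat c$ is bounded from $\ell^2(\Lambda)$ into $L^2$ of any cube. When $T$ is bounded we have
$$\widehat{Tc}=\hat c\,\hat\phi .\tag{1.2}$$
A nonzero exponential polynomial vanishes only on a null set, so $K$ contains no nonzero finitely supported vector.

We identify a bounded function on $\mathbb R^d$ with multiplication by it, on both $\ell^2(\Lambda)$ and $L^2(\mathbb R^d)$. Let $M_h=e^{ih\cdot x}$, and let $T_g$ be the operator $T$ with $g$ in place of $\phi$. Since $T_{M_h\phi}=M_hTM_{-h}$,
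$$\|T_{m\phi}\|\le\|\nu\|_1\|T\|\quad\text{if}\quad m(x)=\int e^{ih\cdot x}\nu(h)\,dh.\tag{1.3}$$
We put $\phi_h=M_h\phi-\phi$. Then $\hat\phi_h=\hat\phi(\cdot-h)-\hat\phi$ and $\|T_{\phi_h}\|\le2\|T\|$. The Hilbert–Schmidt and trace norms are written $\|\cdot\|_{HS}$ and $\|\cdot\|_{tr}$.

For $\Lambda=\mathbb Z$, frame sequences were characterized by Benedetto and Li [6]. Casazza, Christensen and Kalton [7, Theorem 2.1] treated all $\Lambda\subset b\mathbb Z$. Their criterion is (1.1) in Fourier terms, so it involves the distance to the unknown subspace $K$. They showed that $K=\{0\}$ if $\Lambda\subset b\mathbb N$ [7, Theorem 2.4 and the remarks after it].

The closest later result is due to Hardin, Northington and Powell [11, Theorem 1.5]. If $\Lambda$ is a lattice in $\mathbb R^d$ and $\int|x||\phi|^2<\infty$, then a frame sequence $(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is exact. Their work and the related papers [1, 15, 17] depend on periodization. For irregular sets, [3, 4] give criteria for the frame and Riesz properties. The nonuniform Balian–Low theorems of [9, 10] give strict density inequalities for Gabor and coherent systems. These papers do not address whether a frame of translates can be redundant.

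In Section 2 we prove that frame sequences are exact whenever $D(R)\varepsilon(R)\to0$. This removes $K$ from the criterion of [7], for arbitrary $\Lambda\subset\mathbb R^d$. In Section 3 we show that the resulting condition $\varepsilon(R)=o(R^{-d})$ is sharp for every $d$. In Section 4 we show that for separated sets the weaker condition $\varepsilon(R)=o(R^{-1})$ forces the redundancy to have density zero. This contains the one-generator case of [11, Theorem 1.5].

Our theorem does not contain the half-line theorem of [7], which needs no decay. A final example shows that the half-line there cannot be replaced by any growth condition on the counting function of $\Lambda$.

## 2. Frame sequences which must be exact

**Theorem 2.1.** *Suppose $0\neq\phi\in L^2(\mathbb R^d)$ and $\Lambda\subset\mathbb R^d$ satisfy*
$$\lim_{R\to\infty}D(R)\int_{|x|\ge R}|\phi(x)|^2dx=0.\tag{2.1}$$
*Then the following are equivalent.*

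1. *$(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is a frame sequence with bounds $A,B$.*
2. *$(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is an exact frame sequence with bounds $A,B$.*
3. *$A\|c\|^2\le\int|\hat c|^2|\hat\phi|^2\le B\|c\|^2$ for every finitely supported $c$.*

Every frame sequence has $D(R)\le CR^d$, so we obtain the following.

**Corollary 2.2.** *Suppose $\varepsilon(R)=o(R^{-d})$; for example, $\phi(x)=o(|x|^{-d})$ or $\int|x|^d|\phi|^2<\infty$. Then every frame sequence of translates of $\phi$, along any subset of $\mathbb R^d$, is exact.*

Only (1)$\Rightarrow$(2) needs proof. We shall show that $P$ commutes with $(1+|x|^2)^{-1}$. The idea of testing against the position operator goes back to Battle's proof of the Balian–Low theorem [5].

Assume (1) and (2.1), with $A<B$. We may suppose $\Lambda$ is infinite, so that $D(R)\to\infty$. By doubling, $D(R)\varepsilon(\delta R)\to0$ for each $\delta>0$.

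Let $r_0=1$, and let $r_{j+1}$ be the first of $2r_j,4r_j,\dots$ at which $D$ is at least $2D(r_j)$. Then
$$r_{j+1}\ge2r_j,\qquad 2D(r_j)\le D(r_{j+1})\le2C_dD(r_j).$$
Let $\chi_j$ be the indicator of $\{|x|\le r_j\}$. Put $\Delta_0=\chi_0$ and $\Delta_j=\chi_j-\chi_{j-1}$. The first lemma uses the polynomial approximation method of Demko, Moss and Smith [8].

**Lemma 2.3.** *There are $C$ and $0<s\le\frac12$ such that $\|(1-\chi_l)Q\chi_j\|\le C2^{-2s(l-j)}$ for $0\le j\le l$.*

*Proof.* If $k\ge i+2$, the supports of $\Delta_i$ and $\Delta_k$ are at distance at least $r_{k-1}/2$. Hence both $\|\Delta_kT\Delta_i\|_{HS}^2$ and $\|\Delta_iT\Delta_k\|_{HS}^2$ are at most
$$D(r_i)\varepsilon(r_{k-1}/2)\le2^{i-k+1}D(r_{k-1})\varepsilon(r_{k-1}/2)\le C2^{i-k}.$$
So $\|\Delta_kT\Delta_i\|\le C2^{-|k-i|/2}$ for all $i,k$.

Let $w=\sum_i2^{\min(i,l)/4}\Delta_i$. By Schur's test, $wTw^{-1}$ and $w^{-1}Tw$ are bounded independently of $l$. Thus $L=I-G/B$ satisfies $\|wLw^{-1}\|\le C_1$ for a fixed $C_1\ge2$. Therefore
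$$\|(1-\chi_l)L^n\chi_j\|\le C_1^n2^{-(l-j)/4}.$$
By (1.1), $\|L^n-P\|\le(1-A/B)^n$. Take $n=\lfloor\theta(l-j)\rfloor$, where $C_1^\theta=2^{1/8}$. The lemma follows because $(1-\chi_l)Q\chi_j=-(1-\chi_l)P\chi_j$. ∎

For $a\in\ell^2(\Lambda)$ and $m\ge0$ define the possibly infinite norm
$$\|a\|_m=\max\Big\{\|a\|,\ \sup_{l\ge m}2^{s(l-m)}\|(1-\chi_l)a\|\Big\}.$$
It increases with $|a|$ and decreases with $m$. By Lemma 2.3, $\|Pa\|_0$ and $\|Qa\|_0$ are finite when $a$ is finitely supported.

For a function $\psi$ we write $\psi_m(x)=\psi(x/r_m)$. Let $\mu(x)=\min(1,|x|^2)$. Fix an even $\eta\in C_c^\infty$, supported in the unit ball, with $0\le\eta\le1$ and $\eta(x)=1$ for $|x|\le\frac12$.

**Lemma 2.4.** *Let $\psi\in C_c^\infty(\mathbb R^d)$ be even. There are numbers $\gamma_m\downarrow0$ such that $\|Q\psi_mu\|\le\gamma_m\|\mu_mu\|_m$ for all $u\in K$.*

*Proof.* For $h\in\mathbb R^d$ put $v_h=(1-\cos h\cdot x)u$. Then
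$$\hat v_h=\hat u-\tfrac12\hat u(\cdot-h)-\tfrac12\hat u(\cdot+h).$$
Since $\hat u\hat\phi=0$, we have $\hat v_h(\xi)=0$ at almost every $\xi$ where $\hat\phi(\xi)$, $\hat\phi(\xi-h)$ and $\hat\phi(\xi+h)$ are all nonzero. At the remaining points, $|\hat\phi|\le|\hat\phi_h|+|\hat\phi_{-h}|$. Hence
$$\|Tv_h\|\le\|T_{\phi_h}v_h\|+\|T_{\phi_{-h}}v_h\|.\tag{2.2}$$

Write $\psi(x)=\int\cos(\theta\cdot x)\nu(\theta)d\theta$, with $\nu$ an even Schwartz function. As $Tu=0$,
$$T\psi_mu=-\int Tv_{\theta/r_m}\,\nu(\theta)\,d\theta .$$
Also $|v_{\theta/r_m}|\le(2+|\theta|^2)\mu_m|u|$. Fix $N$, and split $v_{\theta/r_m}$ in (2.2) at the radius $r_{m+N}$. Using (1.1), we get
$$\|Q\psi_mu\|\le C\|\mu_mu\|_m\int\big(\|T_{\phi_{\theta/r_m}}\chi_{m+N}\|+2^{-sN}\big)(2+|\theta|^2)|\nu(\theta)|\,d\theta ,$$
with $C$ independent of $m$ and $N$. By dominated convergence, it suffices to show that $\|T_{\phi_{\theta/r_m}}\chi_{m+N}\|\to0$ for fixed $\theta$ and $N$.

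Given $\delta>0$, write $\phi_{\theta/r_m}=g_1+g_2$, where $g_1(x)=\eta(x/\delta r_m)\phi_{\theta/r_m}(x)$. The function $g_1$ is $\phi$ times a dilate of $(e^{i\delta\theta\cdot x}-1)\eta(x)$. So (1.3) gives $\|T_{g_1}\|\le C\delta|\theta|$. For the other part,
$$\|T_{g_2}\chi_{m+N}\|_{HS}^2\le4(2C_d)^ND(r_m)\,\varepsilon(\delta r_m/2)\to0 .$$
Since $\delta$ is arbitrary, the lemma follows. ∎

Now fix an even $\psi\in C_c^\infty$, supported in the unit ball, with $\psi(x)=1-|x|^2$ near $0$ and $0\le\psi(x)<1$ for $x\ne0$. Then $C^{-1}\mu\le1-\psi\le C\mu$. The next lemma puts the same norm on both sides of Lemma 2.4.

**Lemma 2.5.** *There are numbers $\delta_m\to0$ such that $\|Q\psi_mu\|_m\le\delta_m\|\mu_mu\|_m$ for all $u\in K$.*

*Proof.* Choose $\gamma_m$ to serve for both $\psi$ and $\eta$ in Lemma 2.4. Normalize $\|\mu_mu\|_m=1$, so that
$$\|\chi_m\mu_mu\|\le1,\qquad\|\Delta_i\mu_mu\|\le C2^{-s(i-m)}\quad(i>m).\tag{2.3}$$
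Fix $N\ge1$. By Lemma 2.4, $\|Q\psi_mu\|$ and the terms with $l\le m+N$ in $\|Q\psi_mu\|_m$ are at most $2^{sN}\gamma_m$.

Suppose $l>m+N$ and put $j=l-N$. Since $\eta_j\psi_m=\psi_m$,
$$\psi_mu=\eta_ju-\eta_j(1-\psi_m)u .$$
The last vector is dominated by $C\chi_j\mu_m|u|$. Lemma 2.3 and (2.3) give
$$\|(1-\chi_l)Q\eta_j(1-\psi_m)u\|\le C\sum_{i=m}^j2^{-2s(l-i)}2^{-s(i-m)}\le C2^{-sN}2^{-s(l-m)}.$$

For $m\le i\le j$ we have $\mu_j\le4^{i-j}\mu_m$ on $\{|x|\le r_i\}$. Also $\mu_j=\mu_m$ on $\{|x|>r_j\}$. So (2.3) and the normalization give $\|\mu_ju\|_j\le C2^{-s(j-m)}$. By Lemma 2.4,
$$\|Q\eta_ju\|\le C\gamma_m2^{sN}2^{-s(l-m)} .$$
Altogether $\|Q\psi_mu\|_m\le C(2^{sN}\gamma_m+2^{-sN})$ for every $N$, which proves the lemma. ∎

*Proof of Theorem 2.1.* Let $Y_m=r_m^2(1-\psi_m)$. This function is bounded and nonnegative, and $Y_m(x)\to|x|^2$ pointwise.

Fix $\lambda\in\Lambda$ and put $k=Pe_\lambda$. The compression of $1+Y_m$ to $K$ is at least the identity, so it is invertible. Hence there are $u_m\in K$ and $q_m\in K^\perp$ with
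$$(1+Y_m)u_m=k+q_m .$$
Applying $Q$ gives $q_m=-r_m^2Q\psi_mu_m$. Since $\psi_mu_m$ is finitely supported, $\|q_m\|_m<\infty$. By Lemma 2.5,
$$\|q_m\|_m\le\delta_m\|r_m^2\mu_mu_m\|_m\le C\delta_m\|(1+Y_m)u_m\|_m\le C\delta_m(\|k\|_0+\|q_m\|_m).$$
Thus $q_m\to0$, and
$$u_m=(1+Y_m)^{-1}(k+q_m)\to Jk,\qquad J=(1+|x|^2)^{-1}.$$
So $Jk\in K$.

The vectors $Pe_\lambda$ span a dense subspace of $K$, so $K$ is invariant under $J$. The operator $J$ is compact and self-adjoint on $\ell^2(\Lambda)$, and all its eigenvectors are finitely supported. If $K\ne\{0\}$, it contains one of them, which is impossible. ∎

**Remark.** The sufficient condition for an upper frame bound in [7, Theorem 3.1(1)] implies $\int_1^\infty D(R)\varepsilon(R)\,dR/R<\infty$, and hence (2.1). Every frame sequence satisfying that condition is therefore exact.

## 3. Sharpness of the decay condition

Call $\Lambda$ *separated* if the distances between its points are bounded below.

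**Theorem 3.1.** *For every $d\ge1$ there are a separated set $\Lambda\subset\mathbb R^d$ and a function $\phi$ with $|\phi(x)|\le C(1+|x|)^{-d}$ such that $(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is a frame sequence with $\dim K=1$.*

Thus $o$ cannot be replaced by $O$ in Corollary 2.2 or in (2.1). This $\phi$ has $\int|x|^\alpha|\phi|^2<\infty$ for every $0\le\alpha<d$. So when $d\ge2$, the theorem of [11] fails for general sets.

For $d=1$ take $\phi(x)=\sin(\pi x)/\pi x$ and $\Lambda=\mathbb Z\cup\{\frac12\}$. From now on let $d\ge2$. We write points as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and frequencies as $(\xi,\eta)$. The set $\Lambda$ will be a union of rows $\Lambda_y\times\{y\}$, $y\in\mathbb Z^{d-1}$.

Put
$$\beta=\tfrac d2+\tfrac14,\qquad n=\lceil d/2\rceil,$$
so that $|\beta-n|=\frac14$. Let $\mathcal P$ be the space of polynomials in one variable of degree less than $n$. For $b\ge1$ and $\operatorname{Im}z>-b$ define
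$$U(z,y)=\Big(\zeta+\sqrt{\zeta^2+|y|^2}\Big)^\beta,\qquad\zeta=b-iz,$$
using the branches which are positive for $\zeta>0$.

The square root equals $\zeta$ times a number with positive real part. For $\operatorname{Im}z\ge0$ its modulus is at least $b$. Hence, for $\operatorname{Im}z\ge0$,
$$|U(z,y)|\asymp(b+|y|+|z|)^\beta,\qquad|\partial_zU|\le\beta|U|/b,\tag{3.1}$$
with constants independent of $b$ and $y$.

We use two classical formulas for Bessel functions, [18, §13.2] and [16, Theorem IV.4.15]:
$$\frac1{U(z,y)}=\int_0^\infty e^{izt}e^{-bt}t^{\beta-1}\Psi(ty)\,dt,\tag{3.2}$$
$$\Psi(y)=\frac{\beta J_\beta(|y|)}{|y|^\beta}=c_d\int_{|\eta|<1}(1-|\eta|^2)^{3/4}e^{iy\cdot\eta}d\eta .\tag{3.3}$$

**Lemma 3.2.** *If $b$ is large enough, then for each $y\in\mathbb Z^{d-1}$ there are a two-sided sequence $\Lambda_y\subset\mathbb R$ with gaps between $\frac12$ and $2$, and a real function $\kappa_y$ on $\Lambda_y$ with $|\kappa_y(\lambda)|\asymp(b+|y|+|\lambda|)^{-\beta}$, having the following properties. Put $N_y=\{p\kappa_y:p\in\mathcal P\}\subset\ell^2(\Lambda_y)$.*

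1. *Let $c=p\kappa_y\in N_y$, and write $p(z)/U(z,y)=\int_0^\infty e^{izt}g(t)dt$. Then $\hat c=0$ on $(-\pi,\pi)$, and $\hat c(\pi+t)=ig(t)$ for $0<t<1$.*
2. *For every $c\in\ell^2(\Lambda_y)$ we have $\operatorname{dist}(c,N_y)^2\le C\int_{-\pi}^\pi|\hat c|^2$.*

*The constants do not depend on $y$.*

*Proof.* We suppress $y$. By the spectrum of a tempered distribution we mean the support of its Fourier transform.

Choose a Schwartz function $k$ such that $\int k(x)e^{-itx}dx$ equals $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. Put $V(z)=\int U(z-x)k(x)dx$. By (3.1),
$$|V-U|+|V'|\le C|U|/b\qquad(\operatorname{Im}z\ge0).$$
Fix $b$ so large that $|V-U|\le\frac12|U|$ and $|V'|\le|V|$ in this half-plane.

The spectrum of $U$ lies in $[0,\infty)$. So that of $V$ lies in $[0,2]$, and that of $U-V$ lies in $[1,\infty)$. In particular $V$ is entire. With $V^*(z)=\overline{V(\bar z)}$, put
$$F=e^{-i\pi z}V+e^{i\pi z}V^*=e^{-i\pi z}V(1+\Theta),\qquad\Theta=e^{2\pi iz}V^*/V .$$
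Then $F$ is a real entire function of exponential type at most $\pi$.

The function $e^{2iz}V^*/V$ is analytic and of polynomial growth in the upper half-plane, and is unimodular on $\mathbb R$. By the Phragmén–Lindelöf principle,
$$|\Theta(z)|\le e^{-(2\pi-2)\operatorname{Im}z}\qquad(\operatorname{Im}z\ge0).$$
So all zeros of $F$ are real. On $\mathbb R$ we have $F=2|V|\cos(\pi x-\arg V)$ and $|(\arg V)'|\le1$. The zeros are therefore simple, their gaps lie between $\frac12$ and $2$, and $|F'|\asymp|U|$ at each of them. Let $\Lambda_y$ be the zero set and $\kappa_y=1/F'$.

(1) In the upper half-plane,
$$\frac pF-e^{i\pi z}\frac pU=e^{i\pi z}p\left(\frac{U-V}{UV}-\frac{\Theta}{V(1+\Theta)}\right).$$
The right side is $O\big((1+|z|)^N(1+1/\operatorname{Im}z)e^{-(\pi+1)\operatorname{Im}z}\big)$ for some $N$. Hence its boundary distribution has spectrum in $[\pi+1,\infty)$.

In particular $(p/F)(x+i0)$ has spectrum in $[\pi,\infty)$. By symmetry, $(p/F)(x-i0)$ has spectrum in $(-\infty,-\pi]$. Now take Fourier transforms in
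$$\sum_\lambda c_\lambda\delta_\lambda=\frac1{2\pi i}\big[(p/F)(x-i0)-(p/F)(x+i0)\big].$$

(2) We follow the weighted Hilbert transform method of Pavlov and of Lyubarskii and Seip (see [13]). Since $N_y$ is finite-dimensional, the finitely supported vectors in $N_y^\perp$ are dense in $N_y^\perp$. Take such a vector $v$, and let $q(z)=(z+i(b+|y|))^n$.

The quotient $(q(z)-q(\lambda))/(z-\lambda)$ belongs to $\mathcal P$ as a function of $\lambda$. Therefore
$$h(z):=F(z)\sum_\lambda\frac{v_\lambda\kappa_y(\lambda)}{z-\lambda}=\frac{F(z)}{q(z)}\sum_\lambda\frac{v_\lambda\kappa_y(\lambda)q(\lambda)}{z-\lambda}.$$
Let $w(x)=(b+|y|+|x|)^{\beta-n}$. Then $|(F/q)(x+i)|\le Cw(x)$ and $|\kappa_y(\lambda)q(\lambda)|\le C/w(\lambda)$.

As $|\beta-n|=\frac14$, the weights $w^2$ satisfy Muckenhoupt's $A_2$ condition uniformly in $y$. By [12], the Hilbert transform, and with it convolution by $1/(x+i)$, is uniformly bounded on $L^2(w^2dx)$. To apply this, spread each point mass over an interval of length $\frac12$. The kernel changes by $O((1+|x-\lambda|)^{-2})$. This error is bounded by Schur's test, since $w(x)/w(\lambda)\le(1+|x-\lambda|)^{1/4}$.

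We obtain $\|h(\cdot+i)\|_2\le C\|v\|$. Since $h$ has exponential type at most $\pi$, its spectrum lies in $[-\pi,\pi]$ and $\|h\|_2\le C\|v\|$. Finally $h(\lambda)=v_\lambda$, so
$$|\langle c,v\rangle|=\Big|\sum c_\lambda\overline{h(\lambda)}\Big|\le C\|\hat c\|_{L^2(-\pi,\pi)}\|v\| .\qquad∎$$

*Proof of Theorem 3.1.* Let $\Lambda=\bigcup_y\Lambda_y\times\{y\}$. Choose $H(t,\eta)$ smooth off the origin and homogeneous of degree zero, with
$$H=0\ \text{ for }|\eta|\le t,\qquad H=1\ \text{ for }|\eta|\ge2t .$$
Choose a smooth $\chi$, supported in $(-\pi-1,\pi+1)^d$ and equal to $1$ on $[-\pi-\frac12,\pi+\frac12]^d$. Define
$$\hat\phi(\xi,\eta)=\chi(\xi,\eta)\,H(\xi-\pi,\eta)\,H(-\xi-\pi,\eta).$$
Since $\hat\phi$ is bounded and compactly supported, $T$ is bounded. The only singularities of $\hat\phi$ are at $(\pm\pi,0)$, and they are homogeneous of degree zero. A dyadic partition of unity about these points gives, for $X\in\mathbb R^d$,
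$$|\phi(X)|\le C\sum_{k\ge0}2^{-kd}(1+2^{-k}|X|)^{-d-1}\le C(1+|X|)^{-d}.$$

*A vector in the kernel.* Let $\kappa(\lambda,y)=\kappa_y(\lambda)$. Then $\|\kappa\|^2\le C\sum_y(1+|y|)^{1-2\beta}<\infty$. By Lemma 3.2(1) and (3.2), $\hat\kappa(\xi,\eta)=0$ for $|\xi|<\pi$, and
$$\hat\kappa(\pi+t,\eta)=ie^{-bt}t^{\beta-1}\sum_y\Psi(ty)e^{-iy\cdot\eta}\qquad(0<t<1).$$
By (3.3), this vanishes unless $\eta$ is within distance $t$ of $2\pi\mathbb Z^{d-1}$. At those points $\hat\phi(\pi+t,\eta)=0$. Since $\kappa$ is real, the same holds at $\xi=-\pi-t$. Thus $\hat\kappa\hat\phi=0$, and $0\ne\kappa\in K$.

*The lower bound.* Given $c\in\ell^2(\Lambda)$, write $c=c'+c''$, where the row $c'_y=p_y\kappa_y$ is the orthogonal projection of $c_y$ onto $N_y$. We have $\hat\phi=1$ a.e. on $[-\pi,\pi]^d$. So Lemma 3.2(2) and Parseval's identity in $\eta$ give $\|c''\|\le C\|Tc\|$. Consequently $\|Tc'\|\le C\|Tc\|$. We shall prove
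$$\|c'\|\le C\|Tc'\|\qquad\text{whenever }p_0(0)=0.\tag{3.4}$$
It follows that $T$ is bounded below on a closed hyperplane. Then $T$ has closed range and $\dim K\le1$, which proves the theorem.

In proving (3.4) we may assume that only finitely many $p_y$ are nonzero. Write $p_y(z)=\sum_{j<n}\alpha_j(y)z^j$ and
$$\mathcal E=\sum_{j<n}\sum_y|\alpha_j(y)|^2(1+|y|)^{2j+1-2\beta}.$$
Define $g$ on $(0,\infty)\times[-\pi,\pi]^{d-1}$ by
$$\frac{p_y(z)}{U(z,y)}=\iint e^{izt+iy\cdot\eta}g(t,\eta)\,d\eta\,dt .$$
By (3.1) and Plancherel's theorem, $\|c'\|^2+\|g\|^2\le C\mathcal E$.

Split $g=g_0+g_1$, where $g_1$ is the part of $g$ on $\{t<\frac12,\ |\eta|\ge2t\}$. On this set $\hat\phi(\pi+t,\eta)=1$, so Lemma 3.2(1) gives $\|g_1\|\le C\|Tc'\|$. On the support of $g_0$ we have $|\eta|\le Ct$.

For $\tau>0$, $y\in\mathbb R^{d-1}$ and $\ell=0,1$, put
$$f_\ell(\tau,y)=\iint e^{-\tau t+iy\cdot\eta}g_\ell(t,\eta)\,d\eta\,dt .$$
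Then $p_y(i\tau)=U(i\tau,y)(f_0+f_1)(\tau,y)$ for $y\in\mathbb Z^{d-1}$. The Cauchy–Schwarz inequality and Parseval's identity in $\eta$ give
$$|f_0|+\tau|\nabla_yf_0|\le C\tau^{-d/2}W_0(\tau),\qquad\|f_1(\tau,\cdot)\|_{\ell^2(\mathbb Z^{d-1})}\le C\tau^{-1/2}W_1(\tau),$$
where
$$W_0(\tau)=\int_0^\infty e^{-\tau t}(1+\tau t)(\tau t)^{d/2}\,t^{1/2}\|g_0(t,\cdot)\|\frac{dt}t,$$
$$W_1(\tau)=\int_0^\infty e^{-\tau t}(\tau t)^{1/2}\,t^{1/2}\|g_1(t,\cdot)\|\frac{dt}t .$$
Young's inequality on the multiplicative group yields $\int_0^\infty W_\ell^2\,d\tau/\tau\le C\|g_\ell\|^2$.

Let $I_k=\{y\in\mathbb Z^{d-1}:\max_i|y_i|<2^k\}$ for $k\ge0$. Let $m_k(\alpha)$ and $\operatorname{osc}_k(\alpha)$ be the mean and the standard deviation of a function $\alpha$ on $I_k$. Take a large $M\ge b$; the constants below do not depend on $M$.

Let $\tau\in[M2^k,M2^{k+1}]$. On the convex hull of $I_k$ we have $|U(i\tau,y)|+\tau|\nabla_yU(i\tau,y)|\le C\tau^\beta$. Since $\beta-d/2=\frac14$, it follows that
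$$\operatorname{osc}_k\big(y\mapsto p_y(i\tau)\big)\le C\tau^{1/4}\big(M^{-1}W_0(\tau)+M^{(d-1)/2}W_1(\tau)\big).$$
The left side is a Hilbertian seminorm of a polynomial in $\tau$ of degree less than $n$. Comparing its coefficients with its $L^2$ norm on this interval, we get
$$(M2^k)^{2j}\operatorname{osc}_k(\alpha_j)^2\le C(M2^k)^{1/2}\int_{M2^k}^{M2^{k+1}}\big(M^{-2}W_0^2+M^{d-1}W_1^2\big)\frac{d\tau}\tau .$$
Summing over $k$ and $j$ gives
$$\sum_{j<n}\sum_{k\ge0}2^{k(2j-1/2)}\operatorname{osc}_k(\alpha_j)^2\le CM^{-3/2}\mathcal E+CM^{d}\|Tc'\|^2.\tag{3.5}$$

It remains to bound $\mathcal E$ by the left side of (3.5). Since $2j+1-2\beta=2j-\frac12-(d-1)$,
$$\mathcal E\le C\sum_{j,k}2^{k(2j-1/2)}\big(\operatorname{osc}_k(\alpha_j)^2+|m_k(\alpha_j)|^2\big).$$
Also $|m_k-m_{k-1}|\le C\operatorname{osc}_k$. There are two cases.

- For $j=0$ we have $m_0(\alpha_0)=p_0(0)=0$, so $|m_k|\le C\sum_{i\le k}\operatorname{osc}_i$. Here the weights $2^{-k/2}$ decrease geometrically.
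- For $j\ge1$ we use $m_k\to0$, so $|m_k|\le C\sum_{i>k}\operatorname{osc}_i$. Here the weights increase geometrically.

In both cases Young's inequality bounds the weighted sum of the $|m_k|^2$ by that of the $\operatorname{osc}_k^2$. Hence
$$\mathcal E\le CM^{-3/2}\mathcal E+CM^d\|Tc'\|^2 .$$
Taking $M$ large proves (3.4). ∎

**Remark.** The set constructed for $d\ge2$ is irregular. We do not know whether Corollary 2.2 remains sharp for subsets of $\mathbb Z^d$ when $d\ge2$.

## 4. The density of the redundancy

The frame sequence of Section 3 has just one superfluous element. The averages of $\|Pe_\lambda\|^2$ measure redundancy per unit volume, as in [2]. For these averages the critical decay does not depend on $d$.

**Theorem 4.1.** *Suppose $\Lambda\subset\mathbb R^d$ is separated, $\varepsilon(R)=o(R^{-1})$, and $(\tau_\lambda\phi)_{\lambda\in\Lambda}$ is a frame sequence. Then*
$$\sup_{a\in\mathbb R^d}\sum_{|\lambda-a|\le R}\|Pe_\lambda\|^2=o(R^d).$$

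*Proof.* Let $B_n$ be any balls with radii $R_n\to\infty$, and let $E_n$ be their indicators. Call a bounded operator $V$ on $\ell^2(\Lambda)$ *almost local* if $\|[V,E_n]\|_{HS}^2=o(R_n^d)$. Since $\|E_n\|_{HS}^2\le CR_n^d$, these operators form a norm-closed $*$-algebra. It contains every $M_h$.

By dominated convergence,
$$\|TE_n-E_nT\|_{HS}^2=\int|\phi(z)|^2\,\#\{\lambda:E_n(\lambda+z)\ne E_n(\lambda)\}\,dz=o(R_n^d).$$
So $G$ is almost local. Let $G^\dagger$ be the inverse of $G$ on $K^\perp$, extended by zero on $K$. By (1.1), $P$ and $G^\dagger$ are continuous functions of $G$, so they too are almost local.

Fix $h$. Let $\hat g$ equal $\hat\phi$ on $Z=\{\xi:\hat\phi(\xi-h)=0\}$ and $0$ elsewhere. Then $\|T_g\|\le\|T\|$ and $\|g\|\le\|\phi_h\|$. If $u\in K$, then $\widehat{M_hu}=\hat u(\cdot-h)$ vanishes off $Z$. Hence $GM_hP=T_g^*T_gM_hP$, and so
$$QM_hP=G^\dagger T_g^*T_gM_hP .$$
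For almost local $V$ we have
$$\|T_gVE_n\|_{HS}\le\|V\|\,\|T_gE_n\|_{HS}+o(R_n^{d/2}),\qquad\|T_gE_n\|_{HS}^2\le CR_n^d\|g\|^2 .$$
Apply this with $V=G^\dagger$ and $V=M_hP$. As $[M_h,P]=QM_hP-(QM_{-h}P)^*$, we obtain
$$\omega(h):=\limsup_nR_n^{-d}\|E_n[M_h,P]E_n\|_{tr}\le C\|\phi_h\|^2 .$$
The decay hypothesis gives, as $h\to0$,
$$\|\phi_h\|^2\le\int\min(4,|h|^2|x|^2)|\phi|^2=2|h|^2\int_0^{2/|h|}r\varepsilon(r)\,dr=o(|h|).$$
The $M_h$ are unitary and commute with $E_n$, so $\omega$ is subadditive. Thus $\omega(h)\le N\omega(h/N)\to0$, and $\omega\equiv0$.

It follows that $\|E_n[M_h,P]E_n\|_{HS}^2=o(R_n^d)$ for every $h$. Average this over $h$ against the standard Gaussian. Writing $P_{\lambda\mu}$ for the entries of $P$, dominated convergence gives
$$\sum_{\lambda,\mu\in\Lambda\cap B_n}\big(1-e^{-|\lambda-\mu|^2/2}\big)|P_{\lambda\mu}|^2=o(R_n^d).$$
Since $\Lambda$ is separated and $P$ is almost local,
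$$\sum_{\lambda\in\Lambda\cap B_n}\|Pe_\lambda-P_{\lambda\lambda}e_\lambda\|^2=o(R_n^d).$$
From $TPe_\lambda=0$ we get $P_{\lambda\lambda}\|\phi\|\le\|T\|\,\|Pe_\lambda-P_{\lambda\lambda}e_\lambda\|$. Therefore $\sum_{\lambda\in\Lambda\cap B_n}P_{\lambda\lambda}^2=o(R_n^d)$. Since $P_{\lambda\lambda}=\|Pe_\lambda\|^2$, the Cauchy–Schwarz inequality completes the proof. ∎

**Remark.** If $\Lambda$ is a lattice, then $\|Pe_\lambda\|$ does not depend on $\lambda$, so the theorem gives $P=0$. This recovers the one-generator case of [11, Theorem 1.5], with $\int|x||\phi|^2<\infty$ weakened to $\varepsilon(R)=o(R^{-1})$.

The hypothesis is again sharp. Take $\Lambda=\mathbb Z^d$ and let $\hat\phi$ be the indicator of the unit ball. This gives a frame sequence with $\varepsilon(R)=O(R^{-1})$ in which $\|Pe_\lambda\|$ is a positive constant.

**Example.** We finish with a frame sequence which is not exact, along a set $\Lambda\subset\mathbb Z$ for which $\#(\Lambda\cap[-R,R])$ tends to infinity as slowly as we wish. The iteration is a periodic form of the one used by Nazarov and Olevskii [14].

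Put $u_0=0$ and
$$u_k=u_{k-1}+\tfrac12(1-u_{k-1}^2)\cos N_k\xi,$$
where the $N_k$ are odd positive integers with $N_k>3\deg u_{k-1}$. By induction, $u_k$ is a real trigonometric polynomial with $|u_k|\le1$ and only odd frequencies.

The increments are orthogonal in $L^2(-\pi,\pi)$, and $\|u_k-u_{k-1}\|^2=\frac18\|1-u_{k-1}^2\|^2$. So $u_k$ converges in $L^2$ to a function $u$ with $u^2=1$ a.e. Write $u=\sum_{n\in\Lambda_0}c_ne^{-in\xi}$, where all $c_n\neq0$.

The number of frequencies in the $k$th increment does not depend on $N_k$, and they all exceed $N_k/3$ in modulus. By choosing the $N_k$ large, we can make the counting function of $\Lambda_0$ grow as slowly as we wish.

Let $\hat\phi=\frac12(1+u)$ on $[-\pi,\pi]$ and $\hat\phi=0$ elsewhere. Then $|\hat\phi|^2=\hat\phi$. Since $u$ has only odd frequencies, the translates of $\phi$ by odd integers are orthogonal. Also $u\hat\phi=\hat\phi$, that is,
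$$\phi=\sum_{n\in\Lambda_0}c_n\tau_n\phi .$$
Hence for $\Lambda=\Lambda_0\cup\{0\}$ the family $(\tau_n\phi)_{n\in\Lambda}$ is a frame sequence which is not exact. ∎
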